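\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Chapman-Cowling approximations]
{The rate of convergence of\\ the Chapman-Cowling approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the classical Sonine polynomial method for the viscosity, the heat conductivity and the self-diffusion coefficient of a dilute gas, and we determine its rate of convergence for hard potentials. For the Boltzmann operator, with or without angular cutoff, and for the Landau operator, the error at order $N$ is $\exp(-(4\rho+o(1))\sqrt N)$, where $\rho^2$ is the positive zero of an explicit Kummer function. For hard spheres, it lies between two constant multiples of $\exp(-4\rho\sqrt N)$, with $4\rho\approx 6.008$. We also prove an upper bound $C\exp(-c\sqrt N)$ for the viscosity and the heat conductivity of moderately soft potentials and of the Coulomb potential.
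\end{abstract}

\maketitle

\section{Introduction}\label{S1}
The transport coefficients of a dilute monatomic gas are obtained by solving the Chapman-Enskog integral equation
\begin{equation}\label{CE}
\mathcal{L}\phi=\psi,
\end{equation}
where $\psi$ is a given polynomial of the velocity $v\in\mathbb{R}^3$ and
$$
\mathcal{L}\phi=\int_{\mathbb{R}^3}\int_{\mathbb{S}^2}|v-v_*|^{\gamma}b(\cos\theta)\,\mu_*\,
\big(\phi-\phi'+\varepsilon(\phi_*-\phi'_*)\big)\,d\sigma dv_* .
$$
Here $\mu(v)=\pi^{-3/2}e^{-|v|^2}$, we write $\phi'=\phi(v')$, $\phi_*=\phi(v_*)$, $\phi'_*=\phi(v'_*)$, and
$$
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=v+v_*-v',\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
$$
The value $\varepsilon=1$ gives the linearized Boltzmann operator, and $\varepsilon=0$ gives the operator of a tagged particle. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of $L^2(\mu\,dv)$. The quadratic form of $\mathcal{L}$ is
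$$
\mathcal{D}(\phi)=\frac{1}{2(1+\varepsilon)}\iiint|v-v_*|^{\gamma}b\,\mu\mu_*
\big|\phi-\phi'+\varepsilon(\phi_*-\phi'_*)\big|^2d\sigma dv_*dv,
$$
and $\mathcal{D}(\phi,\chi)$ is the associated symmetric bilinear form. The strength of the grazing collisions is measured by a parameter $s\in[0,1]$.
\begin{itemize}
\item $s=0$ means that $b\ge0$ and $0<\int_{\mathbb{S}^2}b\,d\sigma<\infty$.
\item $0<s<1$ means that $b\ge0$ is integrable away from $\theta=0$, and that $\sin\theta\, b(\cos\theta)\sim b_0\theta^{-1-2s}$ as $\theta\to0$, with $b_0>0$.
\item $s=1$ means that $\mathcal{L}$ is replaced by the Landau operator, with the form
$$
\mathcal{D}(\phi)=\frac{1}{4(1+\varepsilon)}\iint|v-v_*|^{\gamma}\mu\mu_*
\big|(v-v_*)\wedge(\nabla\phi-\varepsilon(\nabla\phi)_*)\big|^2dv_*dv .
$$
\end{itemize}
Hard spheres correspond to $\gamma=1$ and $b$ constant. The repulsive potential $r^{-p}$ corresponds to $\gamma=1-4/p$ and $s=1/p$.

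Let $L^{\alpha}_n$ be the Sonine (or Laguerre) polynomials, and set
$$
\psi_n(v)=Y(v)L_n^{\alpha}(|v|^2),\qquad \alpha=\ell+\tfrac12,
$$
where $Y$ is a harmonic polynomial, homogeneous of degree $\ell$. The right-hand side of \eqref{CE} is $\psi=\psi_{n_0}$, in one of the following three cases:
\begin{equation}\label{cases}
\begin{array}{lllll}
\text{viscosity:}&\varepsilon=1,&\ell=2,&Y=v_1v_2,&n_0=0;\\
\text{heat conductivity:}&\varepsilon=1,&\ell=1,&Y=v_1,&n_0=1;\\
\text{self-diffusion:}&\varepsilon=0,&\ell=1,&Y=v_1,&n_0=0.
\end{array}
\end{equation}
Put $\mathcal{X}=\{\chi:\sqrt{\mu}\chi\in\mathcal{S}(\mathbb{R}^3)\}$ and $\mathcal{V}_N=\mathrm{Span}(\psi_{n_0},\dots,\psi_N)$. Up to a dimensional factor, the transport coefficient $\langle\psi,\mathcal{L}^{-1}\psi\rangle$ and its Chapman-Cowling approximations are
$$
\kappa=\sup_{\chi\in\mathcal{X}}\big(2\langle\psi_{n_0},\chi\rangle-\mathcal{D}(\chi)\big),\qquad
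\kappa_N=\sup_{\chi\in\mathcal{V}_N}\big(2\langle\psi_{n_0},\chi\rangle-\mathcal{D}(\chi)\big).
$$

\bigskip
Polynomial approximations of \eqref{CE} go back to Chapman and Enskog. Burnett \cite{Bu} introduced the Sonine polynomials and studied the convergence $\kappa_N\to\kappa$ in 1935, and the book \cite{CC} made this the standard way to compute transport coefficients. For Maxwellian molecules ($\gamma=0$), the $\psi_n$ are eigenfunctions \cite{WU} and the first approximation is exact. For hard spheres, reference values were obtained by reduction to ordinary differential equations \cite{PA,BG}, and the approximations have been computed to very high order \cite{LTT}. They are observed to converge rapidly. See also \cite{Ka} for a recent discussion of finite Sonine sections.

Explicit formulas for the matrix elements $\mathcal{D}(\psi_m,\psi_n)$ are due to Mott-Smith \cite{MS} and Ford \cite{Fo} (see also \cite{LS}), and their asymptotics in the isotropic case were studied in \cite{TBEE}. Much less is known about the error $\kappa-\kappa_N$. The closest estimates that we know are those of Wynter \cite[Section 7]{Wy}, who obtains algebraic rates, of any fixed order, for the diffusion coefficients of a Hermite-Galerkin scheme for non-cutoff hard potentials. To our knowledge the true rate has not been determined for any $\gamma\ne0$, even for hard spheres.

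Now we define the constant which governs this rate. With $(a)_k=a(a+1)\cdots(a+k-1)$, let
\begin{equation}\label{Kummer}
F_s(z)={}_1F_1\Big(-\frac{\gamma}{2};s+\frac32;z\Big)=\sum_{k\ge0}\frac{(-\gamma/2)_k}{(s+3/2)_k}\frac{z^k}{k!}.
\end{equation}
If $0<\gamma<2$, all the coefficients with $k\ge1$ are negative, so $F_s$ decreases from $1$ to $-\infty$ on $[0,\infty)$. We let $\rho=\rho(\gamma,s)>0$ be given by
$$
F_s(\rho^2)=0 .
$$
Our main result is the following.

\begin{theorem}\label{T1}
Let $0<\gamma<2$ and $0\le s\le1$. In each of the cases \eqref{cases},
\begin{equation}\label{rate}
\lim_{N\to\infty}\frac{\log(\kappa-\kappa_N)}{\sqrt N}=-4\rho(\gamma,s).
\end{equation}
If moreover $s=0$ and $b$ is bounded, there exist $c,C>0$ such that
\begin{equation}\label{sharp}
c\,e^{-4\rho\sqrt N}\le\kappa-\kappa_N\le C\,e^{-4\rho\sqrt N},\qquad N\ge n_0.
\end{equation}
\end{theorem}

\begin{remark}
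The rate is the same for the three coefficients, and it depends on $b$ only through $s$. The theorem covers all the potentials $r^{-p}$ with $p>4$. For hard spheres \eqref{sharp} holds, and the equation for $\rho$ reads
$$
\sum_{k\ge1}\frac{\rho^{2k}}{(4k^2-1)\,k!}=1,\qquad\text{so that}\quad \rho\approx1.502 .
$$
When $s=0$ the collision frequency is a multiple of $F_0(-|v|^2)$. The rate is thus fixed by the imaginary speed at which the collision frequency vanishes.
\end{remark}

The proof also describes the solution of \eqref{CE}. Let $\mathcal{H}=-\Delta+|v|^2$.

\begin{theorem}\label{T2}
Let $0<\gamma<2$ and $0\le s\le 1$. In each of the cases \eqref{cases}, the equation \eqref{CE} has a solution $\phi=\sum_{n\ge n_0}a_n\psi_n\in\mathcal{X}$, with
$$
a_n>0\quad(n\ge n_0),\qquad \lim_{n\to\infty}\frac{\log a_n}{\sqrt n}=-2\rho .
$$
The function $e^{\tau\mathcal{H}^{1/2}}(\sqrt\mu\phi)$ belongs to $L^2(\mathbb{R}^3)$ for $\tau<\rho$ and not for $\tau>\rho$. The Taylor series of $\phi/Y$ in the variable $|v|^2$ has radius of convergence exactly $\rho^2$.
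\end{theorem}

Both theorems rest on a sign property: for hard potentials, the matrix $\mathcal{D}(\psi_m,\psi_n)$ has negative off-diagonal entries and positive row sums. It therefore satisfies a maximum principle, and the $a_n$ can be trapped between explicit barriers. This property is lost for soft potentials. There we do not determine the exact rate, but we prove an upper bound of the same type.

\begin{theorem}\label{T3}
Let $\varepsilon=1$, and assume one of the following:
\begin{itemize}
\item[(i)] $0<s<1$, $-2s\le\gamma<0$, and $b$ is supported in $\theta\le\pi/2$, where $\theta^{1+2s}\sin\theta\,b(\cos\theta)$ lies between two positive constants;
\item[(ii)] $s=1$ and $-3\le\gamma<0$.
\end{itemize}
Then there exist $c,C>0$ such that $0\le \kappa-\kappa_N\le Ce^{-c\sqrt N}$ for all $N\ge n_0$.
\end{theorem}

After the usual symmetrization of $b$, this covers the potentials $r^{-p}$ with $2\le p<4$, as well as the Coulomb potential.

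The rest of the paper has the following plan. Section \ref{S2} computes the matrix of $\mathcal{D}$. Section \ref{S3} proves the maximum principle, and Section \ref{S4} constructs the barriers. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}. The Appendix collects the facts on special functions that we use. The letters $c,C$ denote positive constants independent of the indices, and $A\asymp B$ means $cB\le A\le CB$.

\section{Analysis of the bracket integrals}\label{S2}
We derive here an explicit formula for $\mathcal{D}(\psi_m,\psi_n)$, and we estimate the angular integrals which appear in it. Until the end of Section \ref{S5} we assume $0<\gamma<2$, and we write
$$
g=\frac{\gamma}{2}\in(0,1),\qquad \beta=g+\frac32,\qquad \eta=g+s+\frac12 .
$$

\subsection*{Representation of the quadratic form}
Write $v=V+U$, $v_*=V-U$, $v'=V+U'$, $v'_*=V-U'$, and put $y=\cos^2(\theta/2)$. Let $\mathrm{Av}_y$ be the mean over the circle
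$$
\{U':\ |U'|=|U|,\ U\cdot U'=(2y-1)|U|^2\}.
$$
For $0\le y\le1$ we define
\begin{align*}
\mathcal{E}_y(\phi,\chi)&=\iint|v-v_*|^{\gamma}\mu\mu_*\,\phi(v)\,\mathrm{Av}_y\,\chi(v')\,dv_*dv,\\
\mathcal{D}_y(\phi)&=\frac{1}{2(1+\varepsilon)}\iint|v-v_*|^{\gamma}\mu\mu_*\,
\mathrm{Av}_y\big|\phi-\phi'+\varepsilon(\phi_*-\phi'_*)\big|^2dv_*dv .
\end{align*}
The underlying measure is invariant under $U\leftrightarrow U'$ and under $(U,U')\mapsto(-U,-U')$. Expanding the square, we get
\begin{equation}\label{Dy}
\mathcal{D}_y=\mathcal{E}_1-\mathcal{E}_y+\varepsilon(\mathcal{E}_0-\mathcal{E}_{1-y}).
\end{equation}
Moreover, on polynomials,
\begin{equation}\label{super}
\mathcal{D}=\int_{\mathbb{S}^2}b\,\mathcal{D}_y\,d\sigma\quad(s<1),\qquad
\mathcal{D}=\lim_{y\to1}\frac{\mathcal{D}_y}{1-y}\quad(s=1).
\end{equation}
The second identity follows from Taylor's formula and $|v'-v|^2=(1-y)|v-v_*|^2$.

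We shall use two general properties of $\mathcal{D}$, valid for all $\gamma\ge-3$. First,
\begin{equation}\label{cont}
\mathcal{D}(\chi)\le C\int\langle v\rangle^{\gamma+2}|\nabla\chi|^2\mu\,dv,\qquad \langle v\rangle=(1+|v|^2)^{1/2},
\end{equation}
so $\mathcal{D}$ is continuous on $\mathcal{X}$. This is clear for $s=1$. For $s<1$, write $\chi'-\chi$ as an integral along the great circle from $U$ to $U'$, which has length $\theta|U|$. Then use the Cauchy-Schwarz inequality, the rotation invariance in $U$, and $\int b\,\theta^2d\sigma<\infty$. Second, $\mathcal{D}$ is invariant under rotations, so Schur's lemma gives
\begin{equation}\label{Schur}
\mathcal{D}\big(Yf(|v|^2),\tilde Y\tilde f(|v|^2)\big)=0
\end{equation}
for every homogeneous harmonic polynomial $\tilde Y$ orthogonal to $Y$ on $\mathbb{S}^2$.

The next lemma is a form of the generating function of Mott-Smith \cite{MS,Fo}. We include a proof in the cases that we need. Let
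$$
\pi_0(y)=1,\qquad\pi_1(y)=y,\qquad\pi_2(y)=\tfrac32y^2-\tfrac12y .
$$

\begin{lemma}\label{gen}
Let $\ell\in\{1,2\}$. There is $C_0>0$, independent of $y$, such that for $x,x'$ near $0$,
\begin{multline*}
\sum_{m,n\ge0}\mathcal{E}_y(\psi_m,\psi_n)x^mx'^n\\
=C_0\sum_{r=0}^{\ell}\binom{\ell}{r}(-g)_r(2-x-x')^{g-r}
\sum_{k\ge0}\frac{(\beta)_{k+\ell-r}}{k!}\,y^k\pi_{\ell-r}(y)\,(xx')^k .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\phi_u=Ye^{-u|v|^2}$. We compute $\mathcal{E}_y(\phi_u,\phi_{u'})$ for small $u,u'$. Averaging over rotations, we may replace $Y(v)Y(v')$ by a positive multiple of $Z_\ell$, where
$$
Z_1=v\cdot v',\qquad Z_2=(v\cdot v')^2-\tfrac12|v\wedge v'|^2 .
$$
Set $S=2+u+u'$, $R=1+u+u'+(1-y)uu'$ and $X=V+(uU+u'U')/S$. Then
$$
|v|^2+|v_*|^2+u|v|^2+u'|v'|^2=S|X|^2+\tau,\qquad \tau=\frac{4R}{S}|U|^2 .
$$
Hence the weight in the integral has total mass $cS^gR^{-\beta}$. After normalization, $X$ is a centred Gaussian with covariance $(2S)^{-1}I$, independent of $(U,U')$, and $\tau$ has the Gamma law of parameter $\beta$. We have $v=X+P$ and $v'=X+P'$, where
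$$
SP=(2+u')U-u'U',\qquad SP'=(2+u)U'-uU,
$$
and consequently
$$
P\cdot P'=\tau\Big(\frac yR-\frac1S\Big),\qquad |P\wedge P'|^2=\tau^2\,\frac{y(1-y)}{R^2}.
$$
The means of $Z_1$ and $Z_2$ with respect to $X$ are
$$
P\cdot P'+\frac{3}{2S},\qquad (P\cdot P')^2-\frac12|P\wedge P'|^2+\frac5S\,P\cdot P'+\frac{15}{4S^2}.
$$
Since $\tau$ and $\tau^2$ have means $\beta$ and $\beta(\beta+1)$, the full means of $Z_1$ and $Z_2$ are
$$
\frac{\beta y}{R}-\frac gS,\qquad \frac{\beta(\beta+1)\pi_2(y)}{R^2}-\frac{2g\beta y}{RS}+\frac{g(g-1)}{S^2}.
$$
In both cases we obtain
$$
\mathcal{E}_y(\phi_u,\phi_{u'})=C_0\sum_{r=0}^{\ell}\binom{\ell}{r}(-g)_r(\beta)_{\ell-r}\,\pi_{\ell-r}(y)\,S^{g-r}R^{-\beta-\ell+r}.
$$
Now take $u=x/(1-x)$ and $u'=x'/(1-x')$, so that
$$
S=\frac{2-x-x'}{(1-x)(1-x')},\qquad R=\frac{1-yxx'}{(1-x)(1-x')}.
$$
By \eqref{Lag}, $\sum_nx^n\psi_n=(1-x)^{-\ell-3/2}\phi_u$. The powers of $(1-x)(1-x')$ cancel, and it remains to expand $(1-yxx')^{-\beta-\ell+r}$.
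\end{proof}

The operations \eqref{Dy} and \eqref{super} send the monomial $y^k$ to the number $\Lambda_k$, where $\Lambda_0=0$ and, for $k\ge1$,
$$
\Lambda_k=\int_{\mathbb{S}^2}b\,\big(1-y^k-\varepsilon(1-y)^k\big)d\sigma\quad(s<1),\qquad
\Lambda_k=k-\varepsilon\delta_{k1}\quad(s=1).
$$
They send $y^k\pi_j(y)$ to $\lambda_{k,j}$, where
$$
\lambda_{k,0}=\Lambda_k,\qquad\lambda_{k,1}=\Lambda_{k+1},\qquad\lambda_{k,2}=\tfrac32\Lambda_{k+2}-\tfrac12\Lambda_{k+1}.
$$
These are the eigenvalues for Maxwellian molecules \cite{WU}. Comparing coefficients in Lemma \ref{gen}, we obtain the following formula.

\begin{proposition}\label{matrix}
Let $\omega_{k,j}=\lambda_{k,j}(\beta)_{k+j}/k!$. Then $\mathcal{D}(\psi_m,\psi_n)=C_0D_{mn}$, where
\begin{equation}\label{Dmn}
D_{mn}=\sum_{r=0}^{\ell}\binom{\ell}{r}\sum_{k=0}^{\min(m,n)}\omega_{k,\ell-r}\,
\frac{(-g)_{m+n-2k+r}\;2^{\,g-(m+n-2k+r)}}{(m-k)!\,(n-k)!}.
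\end{equation}
For $0\le t<1$, the series $\Sigma_m(t)=\sum_{n\ge0}D_{mn}(1-t)^{n-m}$ converges absolutely, and
\begin{equation}\label{Sigma}
\Sigma_m(t)=\sum_{r=0}^{\ell}\binom{\ell}{r}(1+t)^{g-r}\sum_{p=0}^m\omega_{m-p,\ell-r}\,\frac{(-g)_{p+r}}{p!}\,(1-t^2)^{-p}.
\end{equation}
\end{proposition}

Here \eqref{Sigma} follows from \eqref{Dmn} by setting $p=m-k$ and summing the binomial series in $n$. For the heat conductivity we have $D_{m0}=0$, because $\psi_0=v_1$ is a collision invariant. So in all cases the sums over $n$ may start at $0$ or at $n_0$.

\begin{remark}
For the viscosity of hard spheres, \eqref{Dmn} gives $D_{01}/D_{00}=-1/4$ and $D_{11}/D_{00}=205/48$. These are the classical values \cite{CC}.
\end{remark}

\subsection*{Estimates of the angular integrals}
\begin{lemma}\label{angular}
In each of the cases \eqref{cases}, we have $\lambda_{n_0,\ell}>0$ and
\begin{equation}\label{mono}
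0\le\lambda_{k,j}\le\lambda_{m,\ell}\qquad\text{for } k\le m,\ j\le\ell .
\end{equation}
There is $K>0$ such that, for $j\le\ell$,
\begin{equation}\label{omega}
\omega_{k,j}\sim Kk^{\eta+j}\quad(k\to\infty),\qquad|\omega_{k+1,\ell}-\omega_{k,\ell}|\le C(k+1)^{\eta+\ell-1}.
\end{equation}
If $s=0$ and $b$ is bounded, then with $\Lambda=\int b\,d\sigma$,
\begin{equation}\label{bounded}
|\lambda_{k,j}-\Lambda|\le C(k+1)^{-1},\qquad|\lambda_{k+1,j}-\lambda_{k,j}|\le C(k+1)^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Lambda_1=0$ if $\varepsilon=1$, and $\Lambda_1>0$ if $\varepsilon=0$. For $k\ge1$, the increment $d_k=\Lambda_{k+1}-\Lambda_k$ is
$$
d_k=\int_{\mathbb{S}^2}b\,y(1-y)\big(y^{k-1}+\varepsilon(1-y)^{k-1}\big)d\sigma\quad(s<1),\qquad d_k=1+\varepsilon\delta_{k1}\quad(s=1).
$$
It is positive and non-increasing. Thus $\lambda_{n_0,\ell}>0$, the $\lambda_{k,j}$ are non-decreasing in $j$, and $\lambda_{k,1}$ is increasing in $k$. If $\ell=2$, then $\varepsilon=1$, and the inequality
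$$
y^k+(1-y)^k\ge\tfrac12\big(y^{k-1}+(1-y)^{k-1}\big)
$$
gives $d_{k+1}\ge d_k/2$, which also holds for $s=1$. Hence $\lambda_{k+1,2}-\lambda_{k,2}=\frac32d_{k+2}-\frac12d_{k+1}>0$. This proves \eqref{mono}.

Next, $k^{-s}\Lambda_k$ has a positive limit. This is obvious for $s=1$. For $s<1$ it follows by dominated convergence, after the change of variable $\theta\mapsto\theta/\sqrt k$ if $s>0$. Also $kd_k\le\Lambda_{k+1}\le Ck^s$. Since $(\beta)_{k+j}/k!\sim k^{\beta+j-1}/\Gamma(\beta)$, with increments $O(k^{\beta+j-2})$, we get \eqref{omega}. Finally, $y$ is uniformly distributed on $[0,1]$ under $d\sigma/4\pi$. So for bounded $b$ we have $\Lambda-\Lambda_k=O(k^{-1})$ and $d_k=O(k^{-2})$, which gives \eqref{bounded}.
\end{proof}

\section{The discrete maximum principle}\label{S3}
This section shows that $D$ is a strictly diagonally dominant matrix with negative off-diagonal entries, and draws the standard consequences. All indices are $\ge n_0$. We put
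$$
h_m=\frac{(3/2)_{\ell+m}}{m!}\asymp(m+1)^{\alpha},
$$
so that $\|\psi_m\|^2$ is a constant multiple of $h_m$.

\begin{proposition}\label{sign}
We have
\begin{equation}\label{Z}
D_{mn}<0\quad(m\ne n),\qquad\sum_nD_{mn}\ge\lambda_{n_0,\ell}\,h_m,
\end{equation}
and $\sum_n|D_{mn}|\le2D_{mm}\le C(m+1)^{\eta+\ell}$.
\end{proposition}

\begin{proof}
Since $0<g<1$, we have $(-g)_i<0$ for every $i\ge1$. If $m\ne n$, all the terms of \eqref{Dmn} are therefore non-positive, and the term $r=0$, $k=\min(m,n)$ is negative. For the same reason $D_{mm}\le2^g\omega_{m,\ell}$.

The row sum is $\Sigma_m(0)$. In \eqref{Sigma} the only positive term is $r=p=0$, and it carries the factor $\lambda_{m,\ell}$. By \eqref{mono},
$$
\Sigma_m(0)\ge\lambda_{m,\ell}\sum_{r=0}^{\ell}\binom{\ell}{r}\sum_{p=0}^m\frac{(\beta)_{m-p+\ell-r}}{(m-p)!}\frac{(-g)_{p+r}}{p!}.
$$
The double sum is the coefficient of $x^m$ in
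$$
\sum_{r=0}^{\ell}\binom{\ell}{r}(\beta)_{\ell-r}(-g)_r\,(1-x)^{-\beta-\ell+g}=(3/2)_\ell\,(1-x)^{-\ell-3/2},
$$
where we used Vandermonde's identity. So it equals $h_m$. This proves \eqref{Z}, and the last assertion follows.
\end{proof}

By the symmetry of $D$, for sequences $w$ and $\vartheta$ we have
\begin{equation}\label{ground}
\sum_{m,n}D_{mn}\vartheta_mw_m\vartheta_nw_n=\sum_m\vartheta_m^2w_m(Dw)_m+\sum_{n<m}|D_{mn}|w_mw_n(\vartheta_m-\vartheta_n)^2,
\end{equation}
provided that one of them is bounded and the other is rapidly decreasing. Taking $w=1$, we get for every rapidly decreasing $\zeta$
\begin{equation}\label{coer}
\sum_{m,n}D_{mn}\zeta_m\zeta_n\ge\lambda_{n_0,\ell}\sum_mh_m\zeta_m^2 .
\end{equation}

\begin{lemma}\label{MP}
Let $\zeta_n\to0$. Assume that for each $m$, either $\zeta_m\ge0$ or $(D\zeta)_m\ge0$. Then $\zeta\ge0$.
\end{lemma}

\begin{proof}
Otherwise $\zeta$ attains a negative minimum at some index $m$. By \eqref{Z},
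$$
(D\zeta)_m=\zeta_m\sum_nD_{mn}+\sum_{n\ne m}D_{mn}(\zeta_n-\zeta_m)<0,
$$
which contradicts the assumption.
\end{proof}

In the Sonine basis, \eqref{CE} becomes the system
\begin{equation}\label{system}
(Da)_m=c_*\delta_{mn_0},\qquad c_*=\|\psi_{n_0}\|^2/C_0 .
\end{equation}

\begin{proposition}\label{compare}
The system \eqref{system} has a solution with $a_n>0$ and $a_n\to0$. Let $w$ be any positive sequence tending to $0$.
\begin{itemize}
\item[(a)] If $(Dw)_m\ge0$ for all large $m$, then $a\le Cw$.
\item[(b)] If $(Dw)_m\le0$ for all large $m$, then $a\ge cw$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{coer} there is a unique $a^N$, supported in $n\le N$, which satisfies \eqref{system} for $m\le N$. Moreover
$$
\lambda_{n_0,\ell}\sum_nh_n(a_n^N)^2\le c_*a^N_{n_0},
$$
so the left-hand side is bounded in $N$. Lemma \ref{MP}, applied to $a^N$ and then to $a^{N+1}-a^N$, gives $0\le a^N\le a^{N+1}$. The limit $a$ is square summable, and it solves \eqref{system} because the rows of $D$ are summable. We have $D_{n_0n_0}a_{n_0}\ge c_*>0$, and $D_{mm}a_m\ge|D_{mn_0}|a_{n_0}>0$ for $m>n_0$.

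In case (a), let $m_0>n_0$ be such that $(Dw)_m\ge0$ for $m\ge m_0$. Choose $C$ with $Cw_n\ge a_n$ for $n<m_0$, and apply Lemma \ref{MP} to $Cw-a$. In case (b), apply it in the same way to $a-cw$, with $c>0$ small.
\end{proof}

\section{Construction of the barriers}\label{S4}
Our barriers are superpositions of geometric sequences. For $z>0$ and $q\ge1$, let
\begin{equation}\label{w}
w_n^{z,q}=\int_0^1(1-t)^n\,t^{q-1}e^{-z/t}\,dt\asymp(n+1)^{-\frac q2-\frac14}e^{-2\sqrt{zn}} .
\end{equation}
This estimate is proved in Lemma \ref{Laplace}, which also shows that the integral is concentrated where $nt^2$ is close to $z$. We therefore need the behaviour of $\Sigma_m(t)$ for $t$ of order $m^{-1/2}$.

\begin{lemma}\label{symbol}
There is $K_1>0$ such that, for every $T>0$,
$$
\lim_{m\to\infty}\ \sup_{0\le t\le T/\sqrt m}\big|m^{-\alpha-s}\Sigma_m(t)-K_1F_s(mt^2)\big|=0 .
$$
\end{lemma}

\begin{proof}
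By compactness it is enough to consider sequences $m\to\infty$, $t=t_m$, with $mt^2\to z\ge0$. The factors $(1+t)^{g-r}$ in \eqref{Sigma} tend to $1$. Note that $\alpha+s=\eta+\ell-g$, and that
\begin{equation}\label{binom}
\frac{(-g)_{p+r}}{p!}\sim\frac{p^{r-g-1}}{\Gamma(-g)},\qquad
\sum_{p=0}^m\frac{(-g)_p}{p!}=\frac{(1-g)_m}{m!}\sim\frac{m^{-g}}{\Gamma(1-g)}.
\end{equation}
Let $I_r$ be the sum over $p$ in \eqref{Sigma}, divided by $Km^{\alpha+s}$.

For $r=0$, put $\Phi_p=K^{-1}m^{-\eta-\ell}\omega_{m-p,\ell}(1-t^2)^{-p}$. By \eqref{omega} and $\eta+\ell>1$, we have $|\Phi_p-\Phi_0|\le Cp/m$. Also $\Phi_p\to(1-\xi)^{\eta+\ell}e^{z\xi}$ when $p/m\to\xi\in[0,1)$. We write
\begin{equation}\label{split}
I_0=m^g\,\Phi_0\sum_{p=0}^m\frac{(-g)_p}{p!}+m^g\sum_{p=1}^m\frac{(-g)_p}{p!}(\Phi_p-\Phi_0).
\end{equation}
The second part is a Riemann sum whose terms are bounded by $Cm^{-1}(p/m)^{-g}$. By dominated convergence,
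$$
I_0\to\frac{1}{\Gamma(1-g)}+\frac{1}{\Gamma(-g)}\int_0^1\xi^{-g-1}\big((1-\xi)^{\eta+\ell}e^{z\xi}-1\big)d\xi .
$$
For $r\ge1$, the terms of $I_r$ are bounded by $Cm^{-1}((p+1)/m)^{-g}$, and we get directly
$$
I_r\to\frac{1}{\Gamma(-g)}\int_0^1\xi^{r-g-1}(1-\xi)^{\eta+\ell-r}e^{z\xi}d\xi .
$$
Since $\sum_r\binom{\ell}{r}\xi^r(1-\xi)^{\ell-r}=1$, the sum $\sum_r\binom{\ell}{r}I_r$ tends to the right-hand side of \eqref{Euler}. The lemma follows, with $K_1=K\Gamma(\eta+1)/\Gamma(s+3/2)$.
\end{proof}

\begin{proposition}\label{barrier}
For all large $m$, we have $(Dw^{z,1})_m>0$ if $0<z<\rho^2$, and $(Dw^{z,1})_m<0$ if $z>\rho^2$.
\end{proposition}

\begin{proof}
Since $p\le m$ in \eqref{Sigma}, we have for all $0<t<1$
$$
(1-t)^m|\Sigma_m(t)|\le C(m+1)^C(1+t)^{-m}.
$$
Let $0<\delta<z$ and $J_m=\{t\in(0,1):|mt^2-z|\le\delta\}$. By Fubini's theorem and Lemma \ref{Laplace}, for every $q\ge1$,
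\begin{equation}\label{local}
(Dw^{z,q})_m=\int_{J_m}\Sigma_m(t)(1-t)^mt^{q-1}e^{-z/t}dt+O\big(e^{-c\sqrt m}w_m^{z,q}\big),
\end{equation}
and $J_m$ carries all of $w_m^{z,q}$ up to a relative error $O(e^{-c\sqrt m})$. If $z\ne\rho^2$, choose $\delta$ such that $F_s$ does not vanish on $[z-\delta,z+\delta]$. By Lemma \ref{symbol}, for large $m$ and $t\in J_m$, the number $\Sigma_m(t)$ has the sign of $F_s(z)$ and $|\Sigma_m(t)|\ge cm^{\alpha+s}$. The result follows.
\end{proof}

For bounded $b$ we can construct barriers at the critical value $z=\rho^2$.

\begin{proposition}\label{critical}
Let $s=0$, let $b$ be bounded, and let $z=\rho^2$. Put $W=w^{z,\alpha}$ and $\widetilde W=w^{z,\alpha+1/2}$. Then, for all large $m$,
$$
|(DW)_m|\le Cm^{\alpha-1}W_m,\qquad (D\widetilde W)_m\le-c\,m^{\alpha-3/4}W_m .
$$
\end{proposition}

\begin{proof}
In this proof the sums over $n$ start at $0$. Write $D=\Lambda D^0+D^1$, where $D^0$ and $D^1$ are given by \eqref{Dmn} with $\lambda_{k,j}$ replaced by $1$ and by $\lambda_{k,j}-\Lambda$, respectively. Let $q\in\{\alpha,\alpha+\frac12\}$.

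\emph{The term $D^1$.} Denote by $\omega^1_{k,j}$ and $\Sigma^1_m$ the corresponding quantities. By \eqref{bounded},
$$
|\omega^1_{k,j}|\le C(k+1)^{\eta+j-1},\qquad|\omega^1_{k+1,\ell}-\omega^1_{k,\ell}|\le C(k+1)^{\eta+\ell-2}.
$$
As $\eta+\ell-2>-1$, it follows that $|\omega^1_{m-p,\ell}-\omega^1_{m,\ell}|\le Cp\,m^{\eta+\ell-2}$ for $p\le m$. Let $t\in J_m$. The splitting \eqref{split} shows that the part $r=0$ of $\Sigma_m^1(t)$ is $O(m^{\alpha-1})$. Each part $r\ge1$ is bounded by
$$
C\sum_{p=0}^m(m-p+1)^{\eta+\ell-r-1}(p+1)^{r-g-1}\le Cm^{\alpha-1}.
$$
The formula \eqref{local} holds for $D^1$ as well, so
\begin{equation}\label{D1}
|(D^1w^{z,q})_m|\le Cm^{\alpha-1}w_m^{z,q}\le Cm^{\alpha-1}W_m .
\end{equation}

\emph{The term $D^0$.} Lemma \ref{gen} with $y=1$ gives $C_0D^0_{mn}=\langle\nu\psi_m,\psi_n\rangle$, where $\nu=|\cdot|^\gamma*\mu$. By \eqref{nu}, \eqref{Euler} and $F_0(z)=0$, there is $c_1>0$ such that
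$$
\nu(v)=c_1\int_0^1\xi^{-g-1}(1-\xi)^{\eta}\big(e^{z\xi}-e^{-\xi|v|^2}\big)d\xi .
$$
Let $f(u)=(1+u)^{\alpha-q}e^{-z(1+u)}$ for $u\ge0$, and $f(u)=0$ for $u<0$. By \eqref{Lag} and the change of variable $t=1/(1+u)$,
$$
\chi:=\int_0^\infty f(u)\phi_u\,du=\sum_{n\ge0}w_n^{z,q}\psi_n .
$$
Hence $C_0(D^0w^{z,q})_m=\langle\nu\chi,\psi_m\rangle$. Since $e^{-\xi|v|^2}\phi_u=\phi_{u+\xi}$, we have $\nu\chi=c_1\int_0^\infty G(u)\phi_u\,du$, with
$$
G(u)=\int_0^1\xi^{-g-1}(1-\xi)^{\eta}\big(e^{z\xi}f(u)-f(u-\xi)\big)d\xi .
$$
Here $G\in L^1$, because $\|e^{z\xi}f-f(\cdot-\xi)\|_{L^1}\le C\xi$. For $u\ge1$,
$$
e^{z\xi}f(u)-f(u-\xi)=e^{z\xi}e^{-z(1+u)}\big((1+u)^{\alpha-q}-(1+u-\xi)^{\alpha-q}\big).
$$
So for $u\ge 1$ we have $G(u)=0$ if $q=\alpha$, and $G(u)\le-c(1+u)^{-3/2}e^{-z(1+u)}$ if $q=\alpha+\frac12$. For $0\le u\le1$, the coefficient of $\psi_m$ in $\phi_u$ lies in $[0,2^{-m}]$. Therefore
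$$
|(D^0W)_m|\le Ch_m2^{-m},\qquad(D^0\widetilde W)_m\le-ch_m\,w_m^{z,\alpha+3/2}+Ch_m2^{-m}.
$$
By \eqref{w}, $w_m^{z,\alpha+3/2}\asymp m^{-3/4}W_m$. Together with \eqref{D1}, this proves the proposition.
\end{proof}

\section{Rate of convergence for hard potentials}\label{S5}
We now combine the barriers with the maximum principle. Let $a$ be the sequence of Proposition \ref{compare}.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0<z_-<\rho^2<z_+$. Propositions \ref{compare} and \ref{barrier} give $cw^{z_+,1}\le a\le Cw^{z_-,1}$. Using \eqref{w} and letting $z_\pm\to\rho^2$, we obtain
\begin{equation}\label{an}
a_n=\exp\big(-(2\rho+o(1))\sqrt n\big).
\end{equation}
The functions $\sqrt\mu\psi_n$ are orthogonal eigenfunctions of $\mathcal{H}$, with eigenvalues $4n+2\ell+3$. So the series $\phi=\sum a_n\psi_n$ converges in $\mathcal{X}$, and \eqref{an} gives the assertion on $e^{\tau\mathcal{H}^{1/2}}$. By \eqref{cont} and \eqref{system}, the identity
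\begin{equation}\label{weak}
\mathcal{D}(\phi,\chi)=\langle\psi_{n_0},\chi\rangle
\end{equation}
holds for $\chi=\psi_m$, $m\ge0$. It holds for all polynomials by \eqref{Schur}, and for all $\chi\in\mathcal{X}$ by density. Thus $\phi$ solves \eqref{CE}.

Finally, $L_n^\alpha(-z)$ is a polynomial in $z$ with positive coefficients, and $a_n>0$. By \eqref{an} and \eqref{Perron}, the series $\sum a_nL_n^\alpha(-z)$ converges for $0\le z<\rho^2$ and diverges for $z>\rho^2$. All the terms being positive, it can be rearranged as a power series in $z$, whose radius of convergence is then $\rho^2$. With $z=-|v|^2$, this is the Taylor series of $\phi/Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{weak}, $2\langle\psi_{n_0},\chi\rangle-\mathcal{D}(\chi)=\mathcal{D}(\phi)-\mathcal{D}(\phi-\chi)$. Hence $\kappa=\mathcal{D}(\phi)=\langle\psi_{n_0},\phi\rangle$, and
\begin{equation}\label{error}
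\kappa-\kappa_N=\min_{\chi\in\mathcal{V}_N}\mathcal{D}(\phi-\chi)
=C_0\min\Big\{\sum_{m,n}D_{mn}\zeta_m\zeta_n:\ \zeta_n=a_n\text{ for }n>N\Big\}.
\end{equation}
We bound this from below by \eqref{coer}. For an upper bound, we take $\zeta_n=0$ for $n\le N$ and drop the off-diagonal terms, which are non-positive. This gives
\begin{equation}\label{two}
c\sum_{n>N}h_na_n^2\le\kappa-\kappa_N\le C_0\sum_{n>N}D_{nn}a_n^2 .
\end{equation}
Since $h_n\ge1$ and $D_{nn}$ grows at most polynomially, \eqref{rate} follows from \eqref{an}.

Now let $s=0$ and let $b$ be bounded. We have $0<\widetilde W<W$, and $\widetilde W_n/W_n\to0$. By Proposition \ref{critical}, the sequence $W-\widetilde W$ satisfies condition (a) of Proposition \ref{compare}, and $W+\widetilde W$ satisfies condition (b). Therefore
\begin{equation}\label{ansharp}
a_n\asymp(n+1)^{-\frac\alpha2-\frac14}e^{-2\rho\sqrt n}.
\end{equation}
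Thus $h_na_n^2\asymp (n+1)^{-1/2}e^{-4\rho\sqrt n}$, and \eqref{two} gives the lower bound in \eqref{sharp}.

For the upper bound we may assume that $N$ is large. In \eqref{error} we take $\zeta_n=\vartheta_na_n$, with the gradual cutoff
$$
\vartheta_n=\min\big(1,\ N^{-1/2}(n-N+\sqrt N)_+\big).
$$
Since $\vartheta_{n_0}=0$, the identity \eqref{ground} with $w=a$ yields
\begin{equation}\label{taper}
\kappa-\kappa_N\le\frac{C_0}{N}\sum_{m>N-\sqrt N}a_m\sum_{n<m}|D_{mn}|\,a_n\,(m-n)^2 .
\end{equation}
Let $T=2\rho+\alpha+\frac12$ and $t=T/\sqrt m$. For $n<m$, we have $(1+\sqrt m)/(1+\sqrt n)\le e^{\sqrt m-\sqrt n}$, so \eqref{ansharp} gives
$$
a_n\le Ca_me^{T(\sqrt m-\sqrt n)}\le Ca_me^{t(m-n)} .
$$
From $x^2e^x\le(e^x-1)^2$ and $e^t\le(1-t)^{-1}$, we deduce
$$
a_n(m-n)^2\le Cma_m\big((1-t)^{n-m}-1\big)^2 .
$$
On the other hand, by \eqref{Z} and Lemma \ref{symbol},
$$
\sum_{n\ne m}|D_{mn}|\big((1-t)^{n-m}-1\big)^2=-\Sigma_m(2t-t^2)+2\Sigma_m(t)-\Sigma_m(0)\le Cm^{\alpha}.
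$$
Inserting these bounds in \eqref{taper}, we conclude that
$$
\kappa-\kappa_N\le\frac CN\sum_{m>N-\sqrt N}m^{\alpha+1}a_m^2\le\frac CN\sum_{m>N-\sqrt N}\sqrt m\,e^{-4\rho\sqrt m}\le Ce^{-4\rho\sqrt N},
$$
where we used $(N-\sqrt N)^{1/2}\ge\sqrt N-1$.
\end{proof}

\section{Leibniz formula and soft potentials}\label{S6}
We turn to Theorem \ref{T3}, so $\varepsilon=1$ from now on. We use the Leibniz formula for the creation operators, which Li and Xu \cite{LX} employed to prove analytic Gelfand-Shilov smoothing for the Landau equation with hard potentials. Here it is applied to the Galerkin solutions.

Let $Q$ be the bilinear Boltzmann or Landau collision operator, and set
$$
\mathcal{T}(f,\phi,\chi)=-\int\big(Q(\mu f,\mu\phi)+Q(\mu\phi,\mu f)\big)\chi\,dv,
$$
with $Q$ normalized so that $\mathcal{T}(1,\phi,\chi)=\mathcal{D}(\phi,\chi)$. The creation operator $A_j=2v_j-\partial_j$ is the adjoint of $\partial_j$ in $L^2(\mu\,dv)$, and $\partial_j(\mu f)=-\mu A_jf$. Since $Q$ commutes with translations, for polynomials $\phi,\chi$ we have
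\begin{equation}\label{Leibniz}
\mathcal{D}(\phi,\partial_j^n\chi)=\sum_{k=0}^n\binom nk\mathcal{T}\big(A_j^k1,A_j^{n-k}\phi,\chi\big).
\end{equation}
Let $\mathcal{N}=\mathrm{Span}(1,v_1,v_2,v_3,|v|^2)$.

\begin{lemma}\label{tri}
Assume {\rm(i)} or {\rm(ii)} of Theorem \ref{T3}. Let $\phi,\chi$ be polynomials orthogonal to $\mathcal{N}$, and let $f$ be a polynomial of degree $k$. Then
$$
\|\langle v\rangle^{-1}\chi\|^2\le C\mathcal{D}(\chi),\qquad
|\mathcal{T}(f,\phi,\chi)|\le C(k+1)^C\|f\|\,\mathcal{D}(\phi)^{1/2}\mathcal{D}(\chi)^{1/2}.
$$
\end{lemma}

\begin{proof}
We use that each Schwartz seminorm of $\sqrt\mu f$ is at most $C(k+1)^C\|f\|$.

In case (i), let $|\chi|_*$ be the norm of $\sqrt\mu\chi$ in the space $N^{s,\gamma}$ of Gressman and Strain. It is bounded by a Schwartz seminorm of $\sqrt\mu\chi$, and $\|\chi\|\le C|\chi|_*$ because $\gamma+2s\ge0$. Their trilinear and coercivity estimates \cite[Theorems 2.1 and 8.1]{GS} state that
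$$
\Big|\int Q(\mu f_1,\mu f_2)f_3\,dv\Big|\le C\|f_1\|\,|f_2|_*|f_3|_*,\qquad|\chi|_*^2\le C\mathcal{D}(\chi)\quad(\chi\perp\mathcal{N}).
$$
Both assertions follow.

In case (ii), Guo's coercivity estimate \cite[Corollary 1 and Lemma 5]{Guo} states that
\begin{equation}\label{guo}
\int\langle v\rangle^{\gamma}\big(|\nabla\phi|^2+|v\wedge\nabla\phi|^2+\langle v\rangle^2\phi^2\big)\mu\,dv\le C\mathcal{D}(\phi)\qquad(\phi\perp\mathcal{N}).
\end{equation}
This gives the first assertion. With $\Psi=f_*\phi+f\phi_*$, the weak form of $Q$ is
\begin{multline*}
\mathcal{T}(f,\phi,\chi)=\frac18\iint|v-v_*|^{\gamma}\mu\mu_*\big[(v-v_*)\wedge(\nabla_v-\nabla_{v_*})\Psi\big]\\
\cdot\big[(v-v_*)\wedge(\nabla\chi-(\nabla\chi)_*)\big]\,dv_*dv .
\end{multline*}
By the Cauchy-Schwarz inequality and symmetry, $|\mathcal{T}(f,\phi,\chi)|^2$ is at most
$$
C\mathcal{D}(\chi)\iint\mu\mu_*\Big(|v-v_*|^{\gamma}f_*^2\,|(v-v_*)\wedge\nabla\phi|^2+|v-v_*|^{\gamma+2}|(\nabla f)_*|^2\phi^2\Big)dv_*dv .
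$$
We integrate in $v_*$. Where $|v-v_*|\le1$, we use that $|v-v_*|^{\gamma+2}$ is integrable. Elsewhere we use $|v-v_*|^\gamma\le C\langle v\rangle^\gamma\langle v_*\rangle^3$ and $|(v-v_*)\wedge\nabla\phi|\le|v\wedge\nabla\phi|+|v_*||\nabla\phi|$. The double integral is then bounded by $C(k+1)^C\|f\|^2$ times the left-hand side of \eqref{guo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\mathcal{V}_N\perp\mathcal{N}$, so the supremum $\kappa_N$ is attained at a unique $\phi_N\in\mathcal{V}_N$. Let $d=2N+\ell$. By \eqref{Schur},
\begin{equation}\label{Galerkin}
\mathcal{D}(\phi_N,\chi)=\langle\psi_{n_0},\chi\rangle\qquad\text{for every polynomial $\chi$ of degree}\le d .
\end{equation}
In particular $\kappa_N$ is the supremum over all such polynomials, and $\kappa_N\to\kappa$ by density and \eqref{cont}.

Fix $j$ and put $u_n=A_j^n\phi_N$. Then $u_n\perp\mathcal{N}$, since $\partial_j\mathcal{N}\subset\mathcal{N}$. The polynomial $\partial_j^nu_n$ has degree at most $d$, so it is admissible in \eqref{Galerkin}. By \eqref{Leibniz},
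$$
\mathcal{D}(u_n)=\langle A_j^n\psi_{n_0},u_n\rangle-\sum_{k=1}^n\binom nk\mathcal{T}(A_j^k1,u_{n-k},u_n).
$$
From \eqref{Hermite}, $\|A_j^k1\|^2=2^kk!$ and $\|\langle v\rangle A_j^n\psi_{n_0}\|\le C^{n+1}\sqrt{n!}$. Put $X_n=\mathcal{D}(u_n)^{1/2}/n!$. Since $C^k/\sqrt{k!}$ is bounded, Lemma \ref{tri} gives
$$
X_n\le C\Big(1+\sum_{k=0}^{n-1}X_k\Big),\qquad\text{hence}\quad X_n\le(1+C)^{n+1},
$$
uniformly in $N$. For $1\le n\le N$, the degree of $u_n$ is at most $3N+2$, so $\|\langle v\rangle u_n\|\le C\sqrt N\|u_n\|$. Using $\|u_n\|^2\le\|\langle v\rangle u_n\|\,\|\langle v\rangle^{-1}u_n\|$, we find a constant $C_2$ such that
$$
\|A_j^n\phi_N\|\le\sqrt N\,C_2^{n+1}n!,\qquad 1\le n\le N,\quad j=1,2,3 .
$$
Let $\tilde\phi_N$ be the component of $\phi_N$ along $\psi_N$. It is the part of the Hermite expansion of $\phi_N$ with multi-indices of length $d$, and each of these has an entry $\ge d/3$. By \eqref{Hermite},
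$$
N^n\|\tilde\phi_N\|^2\le\sum_{j=1}^3\|A_j^n\phi_N\|^2\le3N\,C_2^{2n+2}n^{2n}.
$$
For large $N$ we choose $n=\lfloor\sqrt N/(eC_2)\rfloor$, and we get $\|\tilde\phi_N\|\le Ce^{-c\sqrt N}$. Finally, by \eqref{Galerkin} and \eqref{cont},
$$
\kappa_N-\kappa_{N-1}=\min_{\chi\in\mathcal{V}_{N-1}}\mathcal{D}(\phi_N-\chi)\le\mathcal{D}(\tilde\phi_N)\le CN^C\|\tilde\phi_N\|^2 .
$$
Summing over $N$ and decreasing $c$ proves the theorem.
\end{proof}

\section{Appendix}\label{Appendix}
\subsection*{Sonine and Hermite polynomials}
We refer to \cite{Sz} for the following facts. The generating function of the $L_n^\alpha$ gives, for $u>-1/2$ and with convergence in $L^2(\mu\,dv)$,
\begin{equation}\label{Lag}
\phi_u=Ye^{-u|v|^2}=(1+u)^{-\alpha-1}\sum_{n\ge0}\Big(\frac{u}{1+u}\Big)^n\psi_n .
\end{equation}
Perron's formula \cite[Theorem 8.22.3]{Sz} implies, for fixed $z>0$,
\begin{equation}\label{Perron}
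\log L_n^\alpha(-z)\sim2\sqrt{nz}\qquad(n\to\infty).
\end{equation}
The Hermite polynomials $H_{\mathbf m}=A_1^{m_1}A_2^{m_2}A_3^{m_3}1$ form an orthogonal basis of $L^2(\mu\,dv)$, with
\begin{equation}\label{Hermite}
\|H_{\mathbf m}\|^2=2^{|\mathbf m|}\,\mathbf m!,\qquad A_jH_{\mathbf m}=H_{\mathbf m+e_j},\qquad\partial_jH_{\mathbf m}=2m_jH_{\mathbf m-e_j}.
\end{equation}
The function $\psi_n$ is a combination of the $H_{\mathbf m}$ with $|\mathbf m|=2n+\ell$. A function belongs to $\mathcal{X}$ if and only if its normalized Hermite coefficients decrease rapidly, and its expansion then converges in $\mathcal{X}$.

\subsection*{The Kummer function}
Let $0<g<1$. For real $z$,
\begin{equation}\label{Euler}
\frac{\Gamma(\eta+1)}{\Gamma(s+3/2)}F_s(z)=\frac{1}{\Gamma(1-g)}+\frac{1}{\Gamma(-g)}\int_0^1\xi^{-g-1}\big((1-\xi)^{\eta}e^{z\xi}-1\big)d\xi .
\end{equation}
Indeed, the coefficient of $z^k/k!$ on the right is $B(k-g,\eta+1)/\Gamma(-g)$, where for $k=0$ the Beta function is continued analytically, and $\eta+1-g=s+3/2$. We also use the classical formula for the absolute moments of a shifted Gaussian,
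\begin{equation}\label{nu}
\int_{\mathbb{R}^3}|v-v_*|^{\gamma}\mu_*\,dv_*=\frac{\Gamma(g+3/2)}{\Gamma(3/2)}F_0(-|v|^2).
\end{equation}

\subsection*{A Laplace integral}
\begin{lemma}\label{Laplace}
Let $0<\delta<z$ and $J_m=\{t\in(0,1):|mt^2-z|\le\delta\}$. Then
$$
\int_{(0,1)\setminus J_m}(1+t)^{-m}e^{-z/t}dt\le Ce^{-(2\sqrt z+c)\sqrt m},
$$
and the estimate in \eqref{w} holds for every $q\ge1$.
\end{lemma}

\begin{proof}
Let $T=4\sqrt z+2$ and $t=\tau/\sqrt m$. If $\tau\ge T$, then $m\log(1+t)\ge mt/2\ge(2\sqrt z+1)\sqrt m$. If $\tau\le T$ and $|\tau^2-z|>\delta$, then
$$
m\log(1+t)+\frac zt\ge\sqrt m\Big(\tau+\frac z\tau\Big)-\frac{T^2}{2}\ge(2\sqrt z+c)\sqrt m-\frac{T^2}{2}.
$$
This proves the first assertion. Since $1-t\le(1+t)^{-1}$, it remains to estimate the integral \eqref{w} over $J_n$, for large $n$. On this set $t\asymp n^{-1/2}$, $(1-t)^n\asymp e^{-nt}$, and
$$
nt+\frac zt-2\sqrt{zn}=\frac nt\Big(t-\sqrt{z/n}\Big)^2\asymp n^{3/2}\Big(t-\sqrt{z/n}\Big)^2 .
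$$
The integral over $J_n$ is therefore $\asymp n^{-(q-1)/2}\,n^{-3/4}e^{-2\sqrt{zn}}$, as claimed.
\end{proof}

\end{document}
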